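\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title{A Delayed Choice Quantum Eraser for Any Number of Slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how much interference a delayed choice quantum eraser can restore when a photon has $N$ paths, marked by arbitrary pure states of its entangled twin. One fixed measurement of the twin restores at least $\pi/4$ of the fringe amplitude of every pair of paths at once. With the measurement optimized for the marker, the mean visibility that can be guaranteed is exactly $(1+\sqrt3)/3$ for four paths, the first case in which erasure can fail, and $\pi/4+N^{-1/3+o(1)}$ for many paths. Neither limit can be passed by keeping only selected outcomes of the eraser.
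\end{abstract}

\maketitle

Complementarity forbids a quantum to show interference while a perfect record of its path exists. It does not say whether the record can be disposed of. Scully and Dr\"uhl saw in 1982 that for two slits it can: a suitable measurement of the record sorts the events into groups, each with its own fringes \cite{Scully}. Kim, Yu, Kulik, Shih, and Scully carried out this sorting with an entangled photon detected after the interfering photon had been registered \cite{Kim}. The choice of measurement has since been made at spacelike separation \cite{Ma}, the two-path theory has been made quantitative \cite{Englert}, and upper bounds on the restored interference have been found for more paths \cite{Coles}. With more paths, however, a new obstacle appears. Buscemi, Chiribella, and D'Ariano showed that erasure can be perfect if the marker states are orthogonal, or if there are at most three paths, but that some records of four paths cannot be completely erased by any measurement \cite{Buscemi}. The same boundary was met in the assisted distillation of coherence, where the general formulas stop at three levels \cite{Chitambar,Regula,Zhao}. These works leave open how much of the interference can be lost for good.

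Consider the arrangement of ref.~\cite{Kim} with $N\ge2$ slits in place of two. A signal-idler pair is generated in one of $N$ regions of a crystal, centered at $y_1,\dots,y_N$. The two-photon state is
\begin{equation}
\ket\Psi\propto\sum_j\alpha_j\ket j\ket{\eta_j},\qquad \alpha_j>0,\quad\sum_j\alpha_j=1 .
\end{equation}
The unit vectors $\ket{\eta_j}$, which we call the marker, are the states of the idler. They carry all the which-path information, and their overlaps $G_{jk}=\ip{\eta_j}{\eta_k}$ are arbitrary. The signal, of wavelength $\lambda$, is registered by detector $D_0$ at position $x$ in the focal plane of a lens of focal length $f$. This leaves the idler in the state $\sum_k\alpha_ke^{-2\pi ixy_k/\lambda f}\ket{\eta_k}$. After any delay, the idler is sent either to which-path detectors or to an eraser. An eraser is any measurement, with operators $M_r\ge0$ and $\sum_rM_r=1$; continuous outcomes are allowed. Apart from the single-slit envelope, the joint detection rate of $D_0$ and outcome $r$ is
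\begin{equation}
R_{0r}\propto\sum_{j,k}\alpha_j\alpha_k\bra{\eta_j}M_r\ket{\eta_k}\,e^{2\pi ix(y_j-y_k)/\lambda f},
\end{equation}
whatever the delay. If the slit separations are all different, each pair of slits has its own fringe period, and one scan of $D_0$ measures all the numbers
\begin{equation}
V_{jk}=\sum_r|\bra{\eta_j}M_r\ket{\eta_k}|\le1 .
\end{equation}
Each is the restored fraction of the fringe amplitude of one pair. We use two averages,
\begin{equation}
V=\frac{\sum_{j\ne k}V_{jk}}{N(N-1)},\qquad F=\sum_{j,k}\alpha_j\alpha_kV_{jk}.
\end{equation}
For equally illuminated slits $F=[1+(N-1)V]/N$, and $V$ is the mean over outcomes of the usual multislit visibility \cite{Bera},
\begin{equation}
V^{(r)}=\frac{\sum_{j\ne k}|\bra{\eta_j}M_r\ket{\eta_k}|}{(N-1)\sum_j\bra{\eta_j}M_r\ket{\eta_j}} .
\end{equation}
The best $F$ is then the fidelity of assisted distillation of the maximally coherent $N$-level state \cite{Regula}. The visibility that can be guaranteed for $N$ slits is
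\begin{equation}
V_N=\inf_{\rm marker}\ \sup_{\rm eraser}V .
\end{equation}
In this notation, the known results are $V_2=V_3=1$ and $V_N<1$ for $N\ge4$.

We report three results, all theoretical. First, there is a universal eraser. Send the idler through a uniformly random lossless interferometer acting on all its modes, and record the setting together with the output port. For every $N$, every marker, and all pairs at once,
\begin{equation}
V_{jk}\ge\frac\pi4\Bigl(1+\frac14|G_{jk}|^2\Bigr).\label{universal}
\end{equation}
Second, for four slits,
\begin{equation}
V_4=\frac{1+\sqrt3}{3}=0.910\ldots\label{four}
\end{equation}
A worst marker consists of four idler polarizations at the corners of a regular tetrahedron on the Poincar\'e sphere. Third, there is a constant $K$ such that, for each $\delta>0$ and all sufficiently large $N$,
\begin{equation}
\frac\pi4+N^{-1/3-\delta}\le V_N\le\frac\pi4+KN^{-1/3}.\label{many}
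\end{equation}
The lower bound holds also for the best $F$ under any illumination $\alpha_j$. For the markers that give the upper bounds in eqs.~(\ref{four}) and (\ref{many}), those bounds hold for each $V^{(r)}$ separately. No group of events selected by the eraser, however rare, has better fringes.

The number $\pi/4$ is familiar from phase-only focusing of speckle \cite{Vellekoop} and from the complex ``little'' Grothendieck inequality \cite{Pisier}. Eq.~(\ref{universal}) applies the same Gaussian statistics to erasure, and the upper bound in eq.~(\ref{many}) uses a sampled form of Grothendieck's example of vectors spread over a sphere \cite{Pisier,Alon}. The main new steps are the lower bounds in eqs.~(\ref{four}) and (\ref{many}). For the real Grothendieck problem of size $N$, Bri\"et, de Oliveira Filho, and Vallentin found an excess of order $1/N$ over the limiting constant \cite{Briet}. Frostig and Wang raised it to order $N^{-1/2}$ by rank reduction \cite{Frostig}, the best general bound we know of. We shall see that there, too, the true exponent is $1/3$. The closest precedents for eq.~(\ref{four}) are the use of a tetrahedron of qubit states to exhibit decoherence that is not random unitary \cite{Helm}, and the exact value $9/8$ of the real positive Grothendieck constant of size three \cite{Gupta}.

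The calculation behind these statements is as follows. Any random vector $\ket m$ with $\E\ket m\bra m=1$, where $\E$ denotes the average, defines an eraser: weight each $\ket m\bra m$ by its probability. With $a_j=\ip{\eta_j}{m}$,
\begin{equation}
V_{jk}=\E|a_ja_k|,\qquad F=\E\Bigl(\sum_j\alpha_j|a_j|\Bigr)^2 .\label{random}
\end{equation}
Conversely, every $M_r$ is a sum of terms $\ket m\bra m$, so the triangle inequality gives
\begin{equation}
1+(N-1)V^{(r)}\le\max_m\frac{(\sum_j|a_j|)^2}{\sum_j|a_j|^2}.\label{post}
\end{equation}

Let $\ket g$ be a standard complex Gaussian vector, so that $\E\ket g\bra g=1$. Its direction is uniform, and hence $m=g$ describes the random interferometer. For this choice put $z_j=a_j/|a_j|$ and $\kappa=\sqrt\pi/2=\E|a_j|$. The standard correlations of Gaussian envelopes and phases are \cite{Middleton}
\begin{align}
\E|a_ja_k|&=\kappa^2\,{}_2F_1(-\tfrac12,-\tfrac12;1;|G_{jk}|^2)\nonumber\\
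&=\kappa^2(1+\tfrac14|G_{jk}|^2+\cdots),\label{envelope}\\
\E z_jz_k^*&=\kappa^2G_{jk}\,{}_2F_1(\tfrac12,\tfrac12;2;|G_{jk}|^2)\nonumber\\
&=\kappa^2G_{jk}(1+\tfrac18|G_{jk}|^2+\cdots).\label{phase}
\end{align}
Both series have positive coefficients and converge for $|G_{jk}|\le1$. The first proves eq.~(\ref{universal}).

We turn to four slits. The best $V$ depends only on $G$, so we work in the span of the marker, of dimension $d$. It is also concave in $G$. Indeed, a convex combination of Gram matrices is realized by a weighted direct sum of markers, and each summand can be given its own eraser. It is therefore enough to treat extreme points of the set of positive matrices with unit diagonal. At an extreme point the projectors $\ket{\eta_j}\bra{\eta_j}$ span all Hermitian operators \cite{Li}. Otherwise some Hermitian $X\ne0$ would have zero mean in every $\eta_j$, and $G$ would be the midpoint of the matrices $\bra{\eta_j}(1\pm sX)\ket{\eta_k}$ for small $s$. Thus $d^2\le4$. If $d=1$, then $V=1$.

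If $d=2$, the four projectors form a basis. Let $X_j$ be the dual basis, $\bra{\eta_k}X_j\ket{\eta_k}=\delta_{jk}$, so that $\sum_jX_j=1$. Each $X_j$ has a negative eigenvalue $-b_j$, because a positive operator with zero mean in three distinct qubit states is zero. Hence $X_j+b_j=\ket{m_j}\bra{m_j}$ for some vector $m_j$. With $B=\sum_jb_j$, we choose the four-outcome eraser
\begin{equation}
M_j=\frac{\ket{m_j}\bra{m_j}}{1+B},\qquad|\ip{m_j}{\eta_k}|^2=b_j+\delta_{jk}.\label{eraser4}
\end{equation}
Each outcome leaves three of the four paths exactly balanced. Define $e_j=\sqrt{1+b_j}-\sqrt{b_j}$, which lies between 0 and 1, and put $W=\sum_je_j^2$ and $U=\sum_je_j^{-2}$. Since $e_j\sqrt{1+b_j}=(1+e_j^2)/2$ and $e_j\sqrt{b_j}=(1-e_j^2)/2$,
\begin{equation}
V=\frac{\sum_j\bigl[b_j+\sqrt{b_j(1+b_j)}\bigr]}{2(1+B)}=\frac{U-4}{U-4+W}.\label{UW}
\end{equation}
To bound $W$, choose the phases so that $\ip{m_j}{\eta_j}>0$ and form the matrix
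\[
Y_{jk}=\bigl(e_j/\sqrt{b_j}\bigr)^{1/2}\ip{m_j}{\eta_k}\bigl(e_k\sqrt{b_k}\bigr)^{1/2}.
\]
By eq.~(\ref{eraser4}),
\[
\tr Y=\frac{4+W}{2},\qquad\tr Y^\dagger Y=W+\frac{(4-W)^2}{4}.
\]
The rank of $Y$ is at most two, so $|\tr Y|^2\le2\tr Y^\dagger Y$, which reads $W^2-16W+16\ge0$. As $W<4$, this forces $W\le8-4\sqrt3$. The Cauchy-Schwarz inequality then gives $U\ge16/W\ge8+4\sqrt3$, and eq.~(\ref{UW}) gives $V\ge(1+\sqrt3)/3$.

For the converse, take the tetrahedral marker and any unit vector $m$. In terms of their Stokes vectors, $q_j=|a_j|^2/2=(1+\mathbf n_j\cdot\mathbf n)/4$. Therefore $q_j\le1/2$, $\sum_jq_j=1$, and $\sum_jq_j^2=1/3$. Let $P$ be the quadratic that is tangent to $\sqrt q$ at $1/6$ and meets it at $1/2$. The third derivative of $\sqrt q$ is positive, so the interpolation error $\sqrt q-P(q)$ has the sign of $(q-1/6)^2(q-1/2)$, and $\sqrt q\le P(q)$ on $[0,1/2]$. The numbers $(\frac12,\frac16,\frac16,\frac16)$ have the same sum and sum of squares as the $q_j$. Hence
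\[
\sum_j\sqrt{q_j}\le\sum_jP(q_j)=\sqrt{1/2}+3\sqrt{1/6}.
\]
Eq.~(\ref{post}) now gives $1+3V^{(r)}\le2+\sqrt3$, which completes eq.~(\ref{four}).

For the upper bound in eq.~(\ref{many}), draw the $\eta_j$ independently and uniformly from the unit sphere of $\mathbb C^d$. For a fixed unit vector $m$, the mean of $|a_j|$ is
\[
\mu=\kappa\,\Gamma(d)/\Gamma(d+\tfrac12)\le\kappa\,(d-\tfrac12)^{-1/2},
\]
by the log-convexity of $\Gamma$. Let $\Delta$ be the maximum of $N^{-1}\sum_j|a_j|-\mu$ over unit vectors $m$. Averaging over $m$ shows that $\Delta\ge0$. Since $|a|$ is $\pi/2$ times the phase average of $|{\rm Re}\,e^{i\varphi}a|$, $\Delta$ is at most $\pi/2$ times the corresponding largest deviation for $|{\rm Re}\,a_j|$. We use two standard facts \cite{Ledoux}. The mean largest deviation of an empirical average is at most twice the mean maximum of the same average with independent random signs inserted. In the latter, removing a 1-Lipschitz function from each term, here the modulus, does not lower the mean. They give
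\[
\E\Delta\le\frac\pi N\,\E\Bigl\|\sum_j\pm\ket{\eta_j}\Bigr\|\le\frac{\pi}{\sqrt N},
\]
so $\Delta\le2\pi/\sqrt N$ with probability at least $1/2$.

Next, a matrix with $N$ independent rows, uniform on the sphere of radius $\sqrt{2d}$ in $\mathbb R^{2d}$, has least singular value at least $\sqrt N-K_0\sqrt d$ with probability above $3/4$, where $K_0$ is an absolute constant \cite{Vershynin}. Applied to the real and imaginary parts of the $a_j$, this gives $N^{-1}\sum_j|a_j|^2\ge(1-2K_0\sqrt{d/N})/d$ for all unit $m$. Some marker has both properties. For that marker, eq.~(\ref{post}) and $V^{(r)}\le1$ give
\begin{equation}
V^{(r)}\le\frac{d\,(\mu+2\pi/\sqrt N)^2}{1-2K_0\sqrt{d/N}}\le\frac\pi4+O\Bigl(\frac1d+\sqrt{\frac dN}\Bigr)\label{upper}
\end{equation}
when $d/N$ is small. The choice $d=\lceil N^{1/3}\rceil$ proves the upper bound. This marker is a poor record: it identifies one of $N$ equally likely slits with probability at most $d/N$. Yet it cannot be fully erased, whereas a perfect record can.

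It remains to prove the lower bound in eq.~(\ref{many}). Fix any marker and any illumination, and define $\epsilon$ by $\sup F=(\kappa+\epsilon)^2$. By eq.~(\ref{random}), every eraser of that form obeys
\begin{equation}
\sum_j\alpha_j\E|\ip{\eta_j}{m}|\le\kappa+\epsilon\le1 .\label{budget}
\end{equation}
We first show that a small $\epsilon$ forces the marker to be spread over many dimensions. We then build an eraser that profits from this spread. Let $\rho=\sum_j\alpha_j\ket{\eta_j}\bra{\eta_j}$, which is invertible on the span of the marker. Eq.~(\ref{envelope}) gives $\kappa^2(1+\tr\rho^2/4)\le\kappa^2+2\epsilon$, and so
\begin{equation}
1/N\le\tr\rho^2\le11\epsilon .\label{purity}
\end{equation}

With the phases $z_j$ of eq.~(\ref{phase}), define
\[
\ket\omega=\sum_j\alpha_jz_j\ket{\eta_j},\qquad A=\bigl(\E\ket\omega\bra\omega\bigr)^{1/2}.
\]
Entrywise products of positive matrices are positive, so each term of the series (\ref{phase}) is a positive matrix. Keeping two terms,
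\begin{equation}
A^2-\kappa^2\rho^2\ge\frac{\kappa^2}{8}\sum_{j,k}\alpha_j\alpha_kG_{jk}|G_{jk}|^2\ket{\eta_j}\bra{\eta_k}\ge0 .\label{A2}
\end{equation}
The square root is operator monotone, so $C=A-\kappa\rho\ge0$. The vector $\ket m=A^{-1}\ket\omega$ defines an eraser, for which the left side of eq.~(\ref{budget}) is at least $\E\ip\omega m=\tr A$. Hence $\tr A\le1$ and $\tr C\le\epsilon$.

Let $\Pi$ project on the eigenvalues of $A$ not exceeding $\theta=176\epsilon$, and put
\[
\ket{\xi_j}=\Pi\ket{\eta_j},\quad\tilde G_{jk}=\ip{\xi_j}{\xi_k},\quad\gamma_{jk}=|\tilde G_{jk}|\le1 .
\]
Since $A^2-\kappa^2\rho^2=AC+CA-C^2$, its trace against $\Pi$ is at most $2\theta\epsilon$. The trace of the sum in eq.~(\ref{A2}) against $\Pi$ is $\sum_{j,k}\alpha_j\alpha_kG_{jk}^2G_{jk}^*\tilde G_{jk}^*$. As matrices, $G\ge\tilde G\ge0$. By the positivity of entrywise products, replacing each $G$ by $\tilde G$ cannot increase this expression. Therefore
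\begin{equation}
\sum_{j,k}\alpha_j\alpha_k\gamma_{jk}^4\le16\theta\epsilon/\kappa^2 .\label{fourth}
\end{equation}

Little of the marker is lost in this projection. The rank of $1-\Pi$ is at most $1/\theta$, so $\tr\rho(1-\Pi)\le(\tr\rho^2/\theta)^{1/2}\le1/4$. The slits with $\gamma_{kk}<1/2$ thus have total weight $\sum\alpha_k\le1/2$. Let $J$ be the set of slits with $\gamma_{kk}\ge1/2$ and $\alpha_k\ge1/(4N)$. Then
\begin{equation}
\sum_{k\in J}\alpha_k\ge\frac14,\qquad\Bigl\|\sum_{k\in J}\ket{\xi_k}\bra{\xi_k}\Bigr\|\le\frac{4N\theta}{\kappa},\label{flat}
\end{equation}
where the second bound uses $\kappa\Pi\rho\Pi\le\Pi A\Pi\le\theta$.

Fix a positive integer $L$. From now on $\lesssim$ and $\gtrsim$ hide positive constants that depend only on $L$. Some marker states may cluster, and we compensate by weights. For $k\in J$ let $s_k(n)=\sum_j\alpha_j\gamma_{jk}^n$, so that $2^{-n}\alpha_k\le s_k(n)\le1$. Set $n_1=1$ and $n_{i+1}=2n_i+2$. The product of the ratios $s_k(n_{i+1})/s_k(n_i)$ for $i=1,\dots,L$ is $\gtrsim1/N$, so their arithmetic mean is $\gtrsim N^{-1/L}$. Sum over $k\in J$ with weights $\alpha_k$. For at least one $n$ among $n_1,\dots,n_L$, which we now fix,
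\begin{equation}
\sum_{k\in J}w_ks_k(2n+2)\gtrsim N^{-1/L},\qquad w_k=\frac{\alpha_k}{s_k(n)}\le2^n.\label{weights}
\end{equation}
For any numbers $c_k$ these weights satisfy
\begin{equation}
\sum_{k,l\in J}w_kw_l\gamma_{kl}^n|c_kc_l|\le\sum_{k\in J}w_k|c_k|^2\lesssim\sum_{k\in J}|c_k|^2 .\label{schur}
\end{equation}
This follows by summing, against $\gamma_{kl}^n$, the inequality
\[
2w_kw_l|c_kc_l|\le w_k^2|c_k|^2\alpha_l/\alpha_k+w_l^2|c_l|^2\alpha_k/\alpha_l .
\]

We can now write down the eraser. Take independent standard complex Gaussian vectors $g_1,\dots,g_{2n},g'$, and let $g=(g_1+\dots+g_{2n})/\sqrt{2n}$. Define
\begin{align}
u_k&=\prod_{i=1}^{2n}\sqrt2\,{\rm Re}\ip{\xi_k}{g_i},\qquad t=\frac{N^{-1/L}}{\sqrt{N\epsilon}},\nonumber\\
T&=\pm t\sum_{k\in J}w_ku_k\ket{\xi_k}\bra{\xi_k},
\end{align}
with a fixed sign to be chosen below. Let $\hat T=T$ if $\|T\|\le1/2$, and $\hat T=0$ otherwise. The eraser is
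\begin{equation}
\ket m=\frac{1}{\sqrt2}\Bigl[\ket g+(1+\hat T)^{1/2}\ket{g'}\Bigr].\label{eraserN}
\end{equation}
Reversing $g_1$ reverses $\hat T$. Hence $\E\hat T=0$ and $\E\ket m\bra m=1$ exactly. The first half of $m$ is blind to the marker, while the covariance of the second half responds to the first. Feedback of this general kind is used in adaptive phase measurement and in the optimization of spin glasses \cite{feedback}.

We must check that the cutoff is rarely needed. Let $\|Z\|_{2L}^{2L}=\tr(Z^\dagger Z)^L$. For fixed matrices $Z_s$ and independent real standard Gaussians $\chi_s$, the noncommutative Khintchine inequality \cite{Khintchine} states that
\begin{multline*}
\E\Bigl\|\sum_s\chi_sZ_s\Bigr\|_{2L}^{2L}\lesssim\Bigl\|\sum_sZ_s\otimes\ket s\Bigr\|_{2L}^{2L}\\
+\Bigl\|\sum_sZ_s\otimes\bra s\Bigr\|_{2L}^{2L},
\end{multline*}
where the $\ket s$ are orthonormal. Let $v_k\in\mathbb R^{2d}$ list the real coordinates of $\xi_k$, so that $v_k\cdot v_l={\rm Re}\,\tilde G_{kl}$. Each factor of $u_k$ has the form $v_k\cdot\chi$. We apply the inequality to $g_1,\dots,g_{2n}$ in turn, an iteration due to Haagerup and Pisier \cite{HP}. Each step attaches one $v_k$ to either the ket or the bra. Thus $\E\|T\|^{2L}\lesssim t^{2L}\max_p\|Z^{(p)}\|_{2L}^{2L}$, where, for $0\le p\le2n$,
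\[
Z^{(p)}=\sum_{k\in J}w_k\ket{\xi_k\otimes v_k^{\otimes p}}\bra{\xi_k\otimes v_k^{\otimes(2n-p)}} .
\]

Now $\|Z^{(p)}\|^2$ is at most the product of the norms of the Gram matrices of the kets and of the bras. One side has at least $n$ factors $v_k$, and we assign the $w_k$ to that side. Its Gram matrix has norm $\lesssim1$ by eq.~(\ref{schur}). The other Gram matrix is $\tilde G$, restricted to $J$ and multiplied entrywise by a positive matrix with diagonal at most one. Such a multiplication does not increase the norm, which is therefore $\lesssim N\epsilon$ by eq.~(\ref{flat}). The rank of $Z^{(p)}$ is at most $N$. Using eq.~(\ref{purity}) in the last step,
\begin{equation}
\E\|T-\hat T\|\lesssim\E\|T\|^{2L}\lesssim N(t^2N\epsilon)^L=\frac1N\lesssim\epsilon .\label{cutoff}
\end{equation}

To evaluate the eraser, let $\nu$ be a standard complex Gaussian number and put $\phi(a,\sigma)=\E|a+\sqrt\sigma\,\nu|$. The Laplacian of $|a|$ in the plane is $1/|a|$, so the heat equation gives
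\[
\partial_\sigma\phi(a,\sigma)=\tfrac14\E|a+\sqrt\sigma\,\nu|^{-1}.
\]
The function $1/|a|$ is the sum of an integrable function and a bounded one. Hence $\partial_\sigma\phi$ and each of its derivatives are bounded for all $a$ and $1/4\le\sigma\le3/4$. Write $h(a)=\partial_\sigma\phi(a,1/2)$, $a_j'=\ip{\eta_j}{g}/\sqrt2$, and $\tau_j=\bra{\eta_j}T\ket{\eta_j}$. Given $g_1,\dots,g_{2n}$, the amplitude $\ip{\eta_j}{m}$ is a complex Gaussian with mean $a_j'$ and variance $(1+\bra{\eta_j}\hat T\ket{\eta_j})/2$. Also $\E\phi(a_j',1/2)=\kappa$. Taylor's formula in the variance, with eq.~(\ref{cutoff}), gives
\begin{equation}
\E|\ip{\eta_j}{m}|\ge\kappa+\tfrac12\E[h(a_j')\tau_j]-K_L(\E\tau_j^2+\epsilon),\label{taylor}
\end{equation}
where $K_L$ depends only on $L$.

The quadratic term is small. We have $\tau_j=\pm t\sum_{k\in J}w_ku_k\gamma_{jk}^2$ and $\E u_ku_l=({\rm Re}\,\tilde G_{kl})^{2n}\le\gamma_{kl}^n$. Eqs.~(\ref{schur}) and (\ref{fourth}), with $1\le4N\alpha_k$ on $J$, yield
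\begin{equation}
\sum_j\alpha_j\E\tau_j^2\lesssim t^2\sum_j\sum_{k\in J}\alpha_j\gamma_{jk}^4\lesssim t^2N\epsilon^2\le\epsilon .\label{loss}
\end{equation}

The linear term is the gain. The function
\[
H(\zeta)=\E h(a_j'+\zeta)=\frac{\sqrt\pi}{4}\,{}_1F_1(\tfrac12;1;-|\zeta|^2)
\]
is the moment $\frac14\E|\nu+\zeta|^{-1}$. It depends only on $|\zeta|$, and none of its even derivatives along the real axis vanishes at zero. Integrate by parts once in each $g_i$. A shift of $g_i$ along $\xi_k$ moves $a_j'$ along $\tilde G_{jk}$, so that
\[
\E[h(a_j')u_k]=\beta\gamma_{jk}^{2n},\qquad\beta=(8n)^{-n}H^{(2n)}(0)\ne0 .
\]
We give $T$ the sign of $\beta$. All terms then add without cancellation, and by eq.~(\ref{weights}),
\begin{align}
\sum_j\alpha_j\E[h(a_j')\tau_j]&=t|\beta|\sum_{k\in J}w_ks_k(2n+2)\nonumber\\
&\gtrsim tN^{-1/L}.\label{gain}
\end{align}
Inserting eqs.~(\ref{taylor})--(\ref{gain}) in eq.~(\ref{budget}), we find $\epsilon\gtrsim N^{-2/L}(N\epsilon)^{-1/2}$, that is,
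\begin{equation}
\sup F-\frac\pi4\ge\epsilon\gtrsim N^{-1/3-4/(3L)}.\label{lower}
\end{equation}
The integer $L$ is arbitrary, and $V\ge F-1/(N-1)$ for equal illumination. This completes eq.~(\ref{many}).

The statement about Grothendieck's inequality follows quickly. Let $\varrho_N$ be the largest number such that
\[
\max_{|z_j|=1}z^\dagger Sz\ge\varrho_N\max_G\tr SG
\]
for every positive semidefinite $N\times N$ matrix $S$, where $G$ runs over Gram matrices of unit vectors. Normalize the maximum on the right to one, and let $G$ attain it. Semidefinite duality supplies a diagonal matrix $\Lambda\ge S$ with $\tr\Lambda=1$ and $\Lambda G=SG$. Take $\alpha_j=\Lambda_{jj}$; slits of zero weight can be ignored in eq.~(\ref{lower}). For any eraser, the column $a=(a_j)$ lies in the range of $G$ and $\E aa^\dagger=G$. If $z$ lists the phases of $a$, then
\[
\Bigl(\sum_j\alpha_j|a_j|\Bigr)^2=|z^\dagger Sa|^2\le(z^\dagger Sz)(a^\dagger Sa).
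\]
Averaging gives $\max z^\dagger Sz\ge F$. Conversely, take $S=G/N^2$ for the marker of eq.~(\ref{upper}). Then $z^\dagger Sz\le(\mu+\Delta)^2$, while $\tr SG\ge1/d$. Together,
\begin{equation}
\varrho_N=\pi/4+N^{-1/3+o(1)} .
\end{equation}
For real matrices and $z_j=\pm1$, use real Gaussians and $\kappa^2=2/\pi$. Eqs.~(\ref{envelope}) and (\ref{phase}) become $\kappa^2[(1-G_{jk}^2)^{1/2}+G_{jk}\arcsin G_{jk}]$ and $\kappa^2\arcsin G_{jk}$, again with positive coefficients. The functions $h$ and $H$ become normal densities, whose even derivatives at zero do not vanish, and $d\mu^2=\kappa^2+O(1/d)$ as before. Only numerical constants change in the remaining steps. The real ratio is therefore $2/\pi+N^{-1/3+o(1)}$, which improves the bound of ref.~\cite{Frostig}.

In conclusion, delayed erasure restores more than $78\%$ of the fringe amplitude for any number of slits and any pure marker, and no constant above $\pi/4$ can be guaranteed for all $N$. The limit is approached with exponent $1/3$. We have not removed the $o(1)$ from this exponent or found $V_N$ exactly for $N\ge5$, and the guarantees assume that the whole record reaches the eraser. The four-slit result invites a test. If the idler polarization is the only record and the four polarizations form a regular tetrahedron, the eraser of eq.~(\ref{eraser4}) should restore a mean visibility of $91\%$, and no measurement of the idler can restore more.

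\end{document}
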